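\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\Beurling}{{\mathbf B}}
\newcommand{\Cauchy}{{\mathbf C}}
\newcommand{\norm}[1]{{\left\|{#1}\right\|}}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator{\Log}{Log}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the characterization of stability\\ for planar conductivities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Faraco and Prats showed that $L^2$ stability in the planar Calder\'on problem is governed by the integral modulus of continuity of the conductivities. A common modulus is sufficient in every bounded domain, with an explicit estimate, and it is necessary in a disk when the conductivities equal one in a fixed neighborhood of the boundary. We give a short proof of both statements. The explicit estimate is obtained for every exponent $p>2$, with powers which do not depend on the ellipticity. Apart from textbook facts on the Beltrami equation the argument is self-contained, and it does not assume the uniqueness theorem of Astala and P\"aiv\"arinta.
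\end{abstract}

\section{Introduction}
Fix a bounded domain $\Omega\subset\C$ and a number $K\geq1$. We write
$$\gamma\in\mathcal G(K,\Omega)$$
when $\gamma:\C\to[K^{-1},K]$ is measurable and $\gamma=1$ almost everywhere outside $\Omega$ (see Remark \ref{remBoundary} on this convention). The Dirichlet-to-Neumann (DtN) map $\Lambda_\gamma$ assigns to a boundary voltage $f$ the current $\gamma\,\partial_\nu u$ produced by the solution of
\begin{equation}\label{eqConductivity}
\nabla\cdot(\gamma\nabla u)=0\ \text{ in }\Omega,\qquad u|_{\partial\Omega}=f .
\end{equation}
Calder\'on \cite{Cal} asked whether $\Lambda_\gamma$ determines $\gamma$.

In the plane the answer is positive. This is due to Nachman \cite{Nac} and to Brown and Uhlmann \cite{BU} under regularity assumptions, and to Astala and P\"aiv\"arinta \cite{AP} in general. Harrach \cite{Har} has recently given another proof, which covers local measurements. Continuous dependence on the data, on the other hand, requires a priori information \cite{Ale88}. It was established for H\"older conductivities in \cite{BFR}, for fractional Sobolev ones in \cite{CFR}, and on rougher domains in \cite{FR}; see also \cite{MV} for a Dini class. Faraco and Prats \cite{FP} identified the minimal assumption, answering questions of Alessandrini \cite{Ale07}. Our aim is to prove their result by a much shorter route.

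\begin{definition}
A \emph{modulus of continuity} is a nondecreasing function $\omega:\R_+\to\R_+$ which tends to $0$ at the origin. For $0<p<\infty$ we set
$$\omega_pf(t):=\sup_{|y|\leq t}\norm{f-f(\cdot-y)}_{L^p(\C)},$$
and $\mathcal G(K,\Omega,p,\omega)$ denotes the set of $\gamma\in\mathcal G(K,\Omega)$ with $\omega_p\gamma\leq\omega$.
\end{definition}

\begin{definition}
A family $\mathcal F\subset\mathcal G(K,\Omega)$ is \emph{$L^q$-stable for $\Omega$} if some modulus of continuity $\eta$ satisfies
\begin{equation}\label{eqStable}
\norm{\gamma_1-\gamma_2}_{L^q(\Omega)}\leq\eta\left(\norm{\Lambda_{\gamma_1}-\Lambda_{\gamma_2}}_{H^{1/2}(\partial\Omega)\to H^{-1/2}(\partial\Omega)}\right)\qquad\text{for all }\gamma_1,\gamma_2\in\mathcal F .
\end{equation}
\end{definition}

The characterization \cite[Theorem 1.4]{FP} reads as follows.

\begin{theorem}\label{theoCharacterization}
Let $K\geq1$ and $0<r_0<1$. For a family $\mathcal F\subset\mathcal G(K,r_0\D)$ the following are equivalent:
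\begin{enumerate}[(a)]
\item $\mathcal F$ is $L^2$-stable for $\D$;
\item $\mathcal F\subset\mathcal G(K,r_0\D,2,\omega)$ for some modulus of continuity $\omega$.
\end{enumerate}
\end{theorem}

The exponent $2$ plays no special role. If $|h|\leq K$ and $h$ vanishes off a set of measure $2|\Omega|$, then
\begin{equation}\label{eqExponents}
\norm{h}_{L^p}\lesssim\norm{h}_{L^q}\lesssim\norm{h}_{L^p}^{p/q}\qquad\text{for }0<p<q<\infty .
\end{equation}
Hence any finite exponents can be used in (a) and (b), which gives \cite[Theorem 1.5]{FP} as well.

The substantial part of \cite{FP} is the quantitative form of the implication from (b) to (a), in an arbitrary bounded domain. We prove it in a somewhat stronger version.

\begin{theorem}\label{theoMain}
Let $K\geq1$ and $2<p<\infty$. For every bounded domain $\Omega$ and every modulus of continuity $\omega$, the family $\mathcal G(K,\Omega,p,\omega)$ is $L^2$-stable for $\Omega$. More precisely, with $\widetilde\omega(t):=t+\omega(t)$, estimate \eqref{eqStable} holds for $q=2$ and
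\begin{equation}\label{eqEta}
\eta(\rho)=C\,\widetilde\omega\left(\widetilde\omega\left(\frac1{|\log\rho|}\right)^{1/3}\right),\qquad 0<\rho\leq\frac12,
\end{equation}
where $\eta(0)=0$, $\eta$ is constant for $\rho\geq\frac12$, and $C$ depends only on $K$, $p$ and the diameter of $\Omega$.
\end{theorem}

In \cite[Theorem 1.6]{FP} it is assumed that $p>2K$. For upper semi-continuous $\omega$, and after rescaling $\Omega$ into the unit disk, the bound given there is
$$\eta(\rho)\lesssim x+\omega(x),\qquad x=C\,\omega\big(C|\log\rho|^{-1/K}\big)^{\beta}+C|\log\rho|^{-\alpha},$$
with $\alpha=\alpha(K)$ and $\beta=\beta(K,p)$. For $L\geq1$ we have $\widetilde\omega(1/L)^{1/3}\leq\omega(L^{-1/K})^{1/3}+L^{-1/3}$. Thus \eqref{eqEta} implies that bound with $\alpha=\beta=\frac13$.

We keep the framework of \cite{AP,BFR,CFR,FP}. It is based on the complex geometric optics solutions (CGOS) $f=e^{k\varphi}$ of the equation $\bar\partial f=\mu\overline{\partial f}$, where $\mu=\frac{1-\gamma}{1+\gamma}$, and on Nachman's $\bar\partial$-equation in the parameter $k$. The proof in \cite{FP} has three long stages, and each is replaced here by a short argument.

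The first stage is the decay of $\varphi-z$ as $k\to\infty$. In \cite{FP} it comes from a Fourier analysis of each term of a Neumann series, together with estimates for moduli of continuity under quasiconformal composition. Here we mollify $\mu$ at scale $1/|k|$, call the result $m$, and differentiate $k^{-1}\log(f-m\bar f)-z$. This function satisfies a Beltrami inequality with a small right-hand side. One application of the basic $L^s$ estimate gives the decay, and also an asymptotic formula for $\partial\varphi$.

The second stage compares the CGOS of two conductivities. It rests on showing that a certain almost holomorphic function of $k$ cannot vanish twice. In \cite{BFR,FP} the zeros are localized and the sign of the Jacobian at each of them is determined, which calls for bounds on derivatives of the scattering transform. We subtract an affine function instead, so that both zeros pass to a holomorphic function, and we use the argument principle once.

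The last stage recovers the conductivity. Since the asymptotic formula for $\partial\varphi$ displays $m$ explicitly, an integration by parts is enough. No Caccioppoli inequality for moduli, lower bound for the Jacobian or sharp higher integrability is needed.

Several ingredients are borrowed. Section \ref{secCompactness} condenses the argument of \cite{FP}, which follows Mandache \cite{Man}. Section \ref{secBackground} contains known facts from \cite{AP,BFR}. They are quoted in \cite{FP}, and we prove them only to make the paper complete. The comparison of logarithms in the $k$-plane and the use of the rotated coefficients $\lambda\mu$ come from \cite[Section 8]{AP}, see also \cite[Section 4.4]{FP}, and the approximate factorization in Lemma \ref{lemZeros} is that of \cite[Section 5]{BFR}. For smooth $\mu$, the unknown $f-\mu\bar f$ is classical in the theory of pseudoanalytic functions, cf.\ \cite{BN}, and smoothing a coefficient at a scale tied to the frequency is a familiar device, see \cite{PPU}. The closest precedent to our first stage is \cite[Lemma 4]{Har}, where $\bar\partial f/f$ is expanded in powers of $\bar f/f$ to prove a weak convergence statement, without a rate. The logarithm in \eqref{eqPsi} is, up to sign, the sum of the corresponding series of primitives with $m$ in place of $\mu$.

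Section \ref{secCompactness} reduces Theorem \ref{theoCharacterization} to Theorem \ref{theoMain}, and Section \ref{secBackground} collects the background. The three stages occupy Sections \ref{secDecay}, \ref{secScattering} and \ref{secFinal}.

\subsection{Notation}
The unit disk is $\D$. The Wirtinger derivatives are $\partial$ and $\bar\partial$; for functions of $(z,k)$ they act on $z$, and we write $\partial_k$, $\partial_{\bar k}$ for the other variable. Integrals over planar sets are taken with respect to area, and norms are taken over $\C$ unless a set is indicated. Elements of $L^s(r\D)$ are extended by zero. The symbol $\log$ is the principal logarithm. The constant $C$ may change at each occurrence, and $X\lesssim Y$ means $X\leq CY$. A subscript $j\in\{1,2\}$ marks the objects attached to $\gamma_j$.

\section{Compactness of the set of DtN maps}\label{secCompactness}
\subsection{The forward problem}
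We use complex-valued functions and bilinear pairings. The space $H^{1/2}(\partial\Omega)$ is the quotient $H^1(\Omega)/H^1_0(\Omega)$, and $H^{-1/2}(\partial\Omega)$ is its dual. Each class $f$ contains a unique weak solution $u$ of \eqref{eqConductivity}. It minimizes $\int_\Omega\gamma|\nabla u|^2$ in that class, so $\norm{\nabla u}_{L^2(\Omega)}\leq K\norm f$. The DtN map is the symmetric operator
$$\langle\Lambda_\gamma f,g\rangle:=\int_\Omega\gamma\,\nabla u\cdot\nabla v,$$
where $v$ is any representative of $g$. If $u$ and $v$ solve the equation in $\Omega$ for $\gamma_1$ and $\gamma_2$ respectively, symmetry gives Alessandrini's identity
\begin{equation}\label{eqAlessandrini}
\langle(\Lambda_1-\Lambda_2)u,v\rangle=\int_\Omega(\gamma_1-\gamma_2)\,\nabla u\cdot\nabla v .
\end{equation}

\begin{remark}\label{remBoundary}\rm
In \cite{FP} the normalization is written as $\operatorname{supp}(\gamma-1)\subset\overline\Omega$, which is the same as ours when $\partial\Omega$ has zero area. If $\partial\Omega$ has positive area, the values of $\gamma$ on it are invisible to $\Lambda_\gamma$, and the reduction to the disk in \cite[Section 3.3]{FP} needs $\gamma_1=\gamma_2$ almost everywhere on $\partial\Omega$. Under that condition our proof applies without change. Without it, one can reset both conductivities to $1$ on $\partial\Omega$. Stability still follows, with $\omega+K\omega_p\chi_\Omega$ in place of $\omega$ in \eqref{eqEta}.
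\end{remark}

\subsection{Proof of Theorem \ref{theoCharacterization}}
If (b) holds, then $\mathcal F$ has a common modulus of exponent $4$ by \eqref{eqExponents}, and (a) follows from Theorem \ref{theoMain}.

For the converse, let $\gamma\in\mathcal G(K,r_0\D)$ and $\Gamma:=\Lambda_\gamma-\Lambda_0$, where $\Lambda_0$ is the DtN map of the Laplacian in $\D$. If $v$ is the harmonic extension of $g$, then \eqref{eqAlessandrini} gives
$$|\langle\Gamma f,g\rangle|\leq K^2\norm f\,\norm{\nabla v}_{L^2(r_0\D)} .$$
Let $P_N$ be the projection onto the Fourier modes $|n|\leq N$, which is orthogonal in $H^{1/2}(\partial\D)$ by rotation invariance. The gradients of the functions $z^n$, $\bar z^n$ are orthogonal in $L^2(r\D)$ and their norms are proportional to $r^n$. Hence $\norm{\nabla v}_{L^2(r_0\D)}\leq r_0^N\norm g$ when $P_Ng=0$. Since $\Gamma$ is symmetric,
$$|\langle\Gamma f,g\rangle-\langle\Gamma P_Nf,P_Ng\rangle|\leq2K^2r_0^N\norm f\norm g .$$
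For fixed $N$ the truncated forms lie in a bounded subset of a finite-dimensional space. Therefore $\{\Lambda_\gamma:\gamma\in\mathcal F\}$ is totally bounded.

If (a) holds, it follows that $\{\gamma-1:\gamma\in\mathcal F\}$ is totally bounded in $L^2(\C)$. Translations are isometries converging strongly to the identity, so they converge uniformly on this set. Thus $\omega:=\sup_{\gamma\in\mathcal F}\omega_2\gamma$ is a modulus of continuity. \qed

\section{Background on the inverse problem}\label{secBackground}
\subsection{Normalization}
The rest of the paper proves Theorem \ref{theoMain}. Fix $\gamma_1,\gamma_2\in\mathcal G(K,\Omega,p,\omega)$ and $0<\rho\leq\frac12$ with $\norm{\Lambda_1-\Lambda_2}\leq\rho$, and put
$$\upsilon(t):=t+\max_j\omega_p\gamma_j(t),\qquad\varepsilon:=\upsilon\left(\frac1{|\log\rho|}\right).$$
As $\upsilon\leq\widetilde\omega$, it suffices to show that
\begin{equation}\label{eqGoal}
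\norm{\gamma_1-\gamma_2}_{L^2}\lesssim\upsilon(\varepsilon^{1/3}).
\end{equation}
Indeed, the case $\Lambda_1=\Lambda_2$ follows by letting $\rho\to0$, and the case $\norm{\Lambda_1-\Lambda_2}>\frac12$ from the trivial bound $\norm{\gamma_1-\gamma_2}_{L^2}\lesssim1$. By that same bound we may assume that $\varepsilon$, and hence $\rho$, is below a small constant.

Splitting a translation into equal steps shows that
\begin{equation}\label{eqDoubling}
\upsilon(ct)\leq(1+c)\,\upsilon(t)\qquad\text{for }c,t>0 .
\end{equation}
A dilation of the plane therefore changes $\upsilon$, as well as the norms involved, by bounded factors. So we may assume that $\Omega\subset\D$. From now on, constants depend only on $K$ and $p$.

For $\gamma\in\{\gamma_1,\gamma_2\}$ we define
$$\mu:=\frac{1-\gamma}{1+\gamma},\qquad\kappa:=\frac{K-1}{K+1},\qquad\kappa':=\frac{2\kappa}{1+\kappa^2}.$$
Then $\mu$ is real, $|\mu|\leq\kappa\chi_\D$ and $\kappa\leq\kappa'<1$. The correspondence $\gamma\mapsto\mu$ is bi-Lipschitz on $[K^{-1},K]$.

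\subsection{Quasiconformal mappings}
We quote two classical facts. The first concerns the Cauchy transform $\Cauchy g:=\frac1{\pi z}*g$, see \cite[Chapter 4]{AIM}. For compactly supported $g\in L^2$ we have $\Cauchy g\in W^{1,2}_{loc}$, $\bar\partial\Cauchy g=g$ and $\partial\Cauchy g=\Beurling g$. The Beurling transform $\Beurling$ is an isometry of $L^2$, it is bounded in $L^s$ for $1<s<\infty$, and its norm tends to $1$ as $s\to2$. We fix
$$s\in(2,p]\qquad\text{such that}\qquad\kappa'\norm{\Beurling}_{L^s\to L^s}<1 .$$
Since $s>2$, the operator $\Cauchy$ is bounded from $L^s(r\D)$ to the continuous functions vanishing at infinity. It is compact in $L^s(\D)$ by Rellich's theorem.

The second is the measurable Riemann mapping theorem combined with Stoilow factorization \cite[Theorems 5.3.2 and 5.5.1]{AIM}. Call a homeomorphism $\varphi\in W^{1,2}_{loc}$ of $\C$ onto itself \emph{principal} if $|\bar\partial\varphi|\leq\kappa\chi_\D|\partial\varphi|$ and $\varphi(z)=z+O(1/z)$ at infinity. Then every $f\in W^{1,2}_{loc}(\C)$ with $|\bar\partial f|\leq\kappa\chi_\D|\partial f|$ has the form $H\circ\varphi$, with $H$ entire and $\varphi$ principal.

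\begin{lemma}\label{lemBasic}
Suppose that $G\in W^{1,2}_{loc}(\C)$ tends to $0$ at infinity and that $|\bar\partial G|\leq\chi_{2\D}\,(\kappa'|\partial G|+W)$, where $0\leq W\in L^s(2\D)$. Then $\norm G_{L^\infty}+\norm{\nabla G}_{L^s}\lesssim\norm W_{L^s}$.
\end{lemma}
\begin{proof}
Let $g:=\bar\partial G\in L^2(2\D)$. By Liouville's theorem $G=\Cauchy g$. We can write $g=\sigma\Beurling g+h$ with $|\sigma|\leq\kappa'$ and $|h|\leq W$. Then $g=\sum_{n\geq0}(\sigma\Beurling)^nh$ in $L^2$. The series also converges in $L^s$, and so $\norm g_{L^s}\lesssim\norm W_{L^s}$.
\end{proof}

Taking $G=\varphi-z$ and $W=\chi_\D$, we see that every principal mapping satisfies
\begin{equation}\label{eqPrincipal}
\norm{\varphi-z}_{L^\infty}+\norm{\nabla\varphi}_{L^s(3\D)}\lesssim1 .
\end{equation}

\subsection{The CGOS and the scattering transform}
We write $e^{kz}$ instead of the customary $e^{ikz}$, and we arrange the solutions of \cite{AP} in pairs $(a,b)$ satisfying
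\begin{equation}\label{eqSystem}
\bar\partial a=\mu\,\bar\partial b,\qquad\partial b=\mu\,\partial a .
\end{equation}
This system is $\C$-linear and invariant under $(a,b)\mapsto(\bar b,\bar a)$. For $|\lambda|=1$ and $f=a+\lambda\bar b$ we have
$$\bar\partial f-\lambda\mu\overline{\partial f}=(\bar\partial a-\mu\bar\partial b)+\lambda\,\overline{(\partial b-\mu\partial a)}.$$
So \eqref{eqSystem} implies
\begin{equation}\label{eqBeltrami}
\bar\partial f=\lambda\mu\,\overline{\partial f}
\end{equation}
for every such $\lambda$, and it follows from the two cases $\lambda=\pm1$.

\begin{proposition}[see \cite{AP}]\label{propoCGOS}
There are continuous functions $a(z,k)$, $b(z,k)$ and $\tau(k)$, smooth in $k\in\C$, such that $(a,b)(\cdot,k)$ is a $W^{1,2}_{loc}(\C)$ solution of \eqref{eqSystem}, $(a,b)(\cdot,0)=(1,0)$, and:
\begin{enumerate}[(i)]
\item $e^{-kz}a=1+O(1/z)$ and $e^{-kz}\bar b=\overline{\tau(k)}/z+O(1/z^2)$ as $z\to\infty$, locally uniformly in $k$;
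\item for $|\lambda|=1$ we have $a+\lambda\bar b=e^{k\varphi^\lambda(z,k)}$, where $\varphi^\lambda(\cdot,k)$ is principal;
\item $|b|<|a|$ and $|\tau|\leq1$;
\item $\partial_{\bar k}a=\tau\bar b$ and $\partial_{\bar k}b=\tau\bar a$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $f\in W^{1,2}_{loc}$ solve \eqref{eqBeltrami}, and write $f=H\circ\varphi$. Liouville's theorem applied to $e^{-kw}H(w)$ shows that
\begin{equation}\label{eqLiouville}
\lim_{z\to\infty}e^{-kz}f(z)=c\quad\Longrightarrow\quad f=c\,e^{k\varphi}.
\end{equation}
A function $f=e^{kz}(c+\Cauchy g)$ with $g\in L^s(\D)$ solves \eqref{eqBeltrami} exactly when
$$g-\nu_k\overline{\Beurling g}-\nu_k\overline{k\,\Cauchy g}=\nu_k\,\overline{kc},\qquad\nu_k:=\lambda\mu\,e^{\overline{kz}-kz}.$$
The $\R$-linear operator on the left is a compact perturbation of an invertible operator in $L^s(\D)$, and it is injective by \eqref{eqLiouville} with $c=0$. Hence it is invertible. It depends smoothly on $k$ in the operator norm, and so does its inverse.

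Let $f_\pm$ be the solutions for $c=1$ and $\lambda=\pm1$; they equal $1$ when $k=0$. Define
$$a:=\tfrac12(f_++f_-)=e^{kz}(1+\Cauchy g_a),\qquad\bar b:=\tfrac12(f_+-f_-)=e^{kz}\,\Cauchy g_b,\qquad\bar\tau:=\frac1\pi\int_\D g_b .$$
Here $g_a$ and $g_b$ are smooth functions of $k$ with values in $L^s(\D)$. This gives the stated regularity and (i), and (ii) follows from \eqref{eqLiouville}.

By (ii), $a+\lambda\bar b\neq0$ for all $|\lambda|=1$, so $|a|\neq|b|$ on $\C^2$. Since $|b|<|a|$ for $k=0$, this holds everywhere. The function $\bar b/a=\bar\tau/z+O(1/z^2)$ is holomorphic for $|z|>1$, and the Schwarz lemma gives $|\tau|\leq1$.

Finally, $(A,B):=(\partial_{\bar k}a-\tau\bar b,\ \partial_{\bar k}b-\tau\bar a)$ solves \eqref{eqSystem}, and both
$$e^{-kz}A=\Cauchy(\partial_{\bar k}g_a-\tau g_b)\qquad\text{and}\qquad e^{-kz}\bar B=(z\,\Cauchy g_b-\bar\tau)+\Cauchy(\partial_kg_b-\bar\tau g_a)$$
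tend to $0$ at infinity. By \eqref{eqLiouville} we get $A\pm\bar B=0$, which is (iv).
\end{proof}

The function $\tau$ is the scattering transform. Its stability requires no regularity.

\begin{lemma}[{see \cite[Corollary 4.5]{BFR}}]\label{lemTau}
For every $k\in\C$ we have $|\tau_1(k)-\tau_2(k)|\leq C\rho\,e^{C|k|}$.
\end{lemma}

\begin{proof}
If $(a,b)$ solves \eqref{eqSystem}, then $u:=a+b$ and $\tilde u:=a-b$ satisfy $\partial\tilde u=\gamma\partial u$ and $\bar\partial\tilde u=-\gamma\bar\partial u$, that is, $\gamma\nabla u=i(-\partial_y\tilde u,\partial_x\tilde u)$. So $u$ solves the conductivity equation. By Stokes' theorem, $\int_{2\D}\gamma\nabla u\cdot\nabla v=-i\oint v\,d\tilde u$ for $v\in W^{1,2}_{loc}$, where $\oint$ is taken over $|z|=2$.

Apply this to $(a,b):=(a_1,b_1)(\cdot,k)$, and to $(a',b'):=(\bar b_2,\bar a_2)(\cdot,-k)$ with $v:=a'+b'$ and $\tilde v:=a'-b'$. Since $\gamma_1=\gamma_2$ outside $\Omega$, identity \eqref{eqAlessandrini} becomes
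$$\langle(\Lambda_1-\Lambda_2)u,v\rangle=-i\oint(v\,d\tilde u-u\,d\tilde v)=-i\oint(v\,d\tilde u+\tilde v\,du)=-2i\oint(a'\,da-b'\,db).$$
For $|z|>1$ the form $a'\,da$ is holomorphic and $b'\,db$ is antiholomorphic. Reading their residues from (i), we obtain
$$\langle(\Lambda_1-\Lambda_2)u,v\rangle=4\pi\left(k\,\overline{\tau_2(-k)}+\bar k\,\tau_1(k)\right).$$
The same formula for the pair $(\gamma_2,\gamma_2)$ gives $k\overline{\tau_2(-k)}=-\bar k\tau_2(k)$. As DtN maps annihilate constants,
$$4\pi\bar k\,(\tau_1(k)-\tau_2(k))=\langle(\Lambda_1-\Lambda_2)(u-1),v\rangle .$$
Now $u=\real(a+\bar b)+i\imag(a-\bar b)$, so (ii) and \eqref{eqPrincipal} give $\norm{u-1}_{H^1(\D)}\leq C|k|e^{C|k|}$. In the same way $\norm v_{H^1(\D)}\leq Ce^{C|k|}$. The lemma follows for $k\neq0$, and for $k=0$ by continuity.
\end{proof}

\section{Decay and asymptotics of the CGOS}\label{secDecay}
Fix a nonnegative $\zeta\in C_c^\infty(\D)$ with integral $1$. For $0<t\leq1$ let $\mu^t:=\mu*\big(t^{-2}\zeta(\cdot/t)\big)$. This is a real function in $C^\infty_c(2\D)$ with $|\mu^t|\leq\kappa$ and $t|\nabla\mu^t|\lesssim1$. Since $\int\nabla\zeta=0$ and $s\leq p$, Minkowski's inequality and \eqref{eqExponents} give
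\begin{equation}\label{eqMollifier}
\norm{\mu-\mu^t}_{L^s}+t\norm{\nabla\mu^t}_{L^s}\lesssim\omega_s\mu(t)\lesssim\upsilon(t).
\end{equation}

\begin{theorem}\label{theoDecay}
Let $|\lambda|=1$ and $|k|=1/t\geq1$. Write $\varphi:=\varphi^\lambda(\cdot,k)$, $m:=\lambda\mu^t$ and $E:=e^{-2i\imag(k\varphi)}$. Then
\begin{equation}\label{eqDecay}
\norm{\varphi-z}_{L^\infty}\lesssim\upsilon(t)
\end{equation}
and
\begin{equation}\label{eqAsymptotics}
\norm{\partial\varphi-\frac{1-mE}{1-|m|^2}}_{L^s}\lesssim\upsilon(t).
\end{equation}
\end{theorem}

\begin{proof}
Let $\nu:=\lambda\mu$ and $f:=e^{k\varphi}$, so that $\bar\partial f=\nu\overline{\partial f}$ and $E=\bar f/f$. As $|mE|\leq\kappa$, we can define a function $\psi\in W^{1,2}_{loc}$ by
\begin{equation}\label{eqPsi}
\psi:=\varphi+\frac1k\log(1-mE),\qquad\text{so that}\qquad e^{k\psi}=f-m\bar f .
\end{equation}
Note that $|\psi-\varphi|\lesssim t$, and that $\psi=\varphi$ outside $2\D$. The equation for $f$ yields
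$$\bar\partial(f-m\bar f)=(\nu-m)\overline{\partial f}-\bar f\,\bar\partial m,\qquad\partial(f-m\bar f)=(1-m\bar\nu)\,\partial f-\bar f\,\partial m .$$
Dividing by $kf$, we get
\begin{align}
(1-mE)\,\bar\partial\psi&=(\nu-m)\,\frac{\bar k}{k}\,E\,\overline{\partial\varphi}-\frac Ek\,\bar\partial m,\nonumber\\
(1-mE)\,\partial\psi&=(1-m\bar\nu)\,\partial\varphi-\frac Ek\,\partial m .\label{eqDPsi}
\end{align}
We eliminate $\partial\varphi$ between these identities and find
$$|\bar\partial\psi|\leq d\,|\partial\psi|+Ct|\nabla m|,\qquad\text{where }d:=\left|\frac{\nu-m}{1-m\bar\nu}\right|.$$
Clearly $d\lesssim|\nu-m|$. Moreover $d\leq\kappa'$, because
$$1-d^2=\frac{(1-|\nu|^2)(1-|m|^2)}{|1-m\bar\nu|^2}\geq\left(\frac{1-\kappa^2}{1+\kappa^2}\right)^2=1-\kappa'^2 .$$
Hence $G:=\psi-z$ satisfies
$$|\bar\partial G|\leq d\,|\partial G|+d+Ct|\nabla m|\leq\chi_{2\D}\big(\kappa'|\partial G|+C|\nu-m|+Ct|\nabla m|\big).$$
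By Lemma \ref{lemBasic} and \eqref{eqMollifier}, $\norm G_{L^\infty}+\norm{\nabla G}_{L^s}\lesssim\upsilon(t)$. This proves \eqref{eqDecay}.

Finally, solve \eqref{eqDPsi} for $\partial\varphi$, with $\partial\psi=1+\partial G$, and replace $\bar\nu$ by $\bar m$ in the leading term. The result is
$$\left|\partial\varphi-\frac{1-mE}{1-|m|^2}\right|\lesssim|\partial G|+t|\nabla m|+|\nu-m|,$$
which proves \eqref{eqAsymptotics}.
\end{proof}

\section{From the scattering transform to the CGOS}\label{secScattering}
\subsection{Statement and reduction to a count of zeros}
From now on $\varphi_j$ denotes the mapping $\varphi_j^\lambda$ with $\lambda=1$. We show that the inverses of $\varphi_1$ and $\varphi_2$ are uniformly close.

\begin{theorem}\label{theoComparison}
If $|k_0|\geq1$ and $\varphi_1(z,k_0)=\varphi_2(w,k_0)$, then $|z-w|\lesssim\varepsilon$.
\end{theorem}

As $\lambda$ runs over the unit circle, $a+\lambda\bar b$ and $a+\lambda b$ trace the same circle. The first function solves a good equation in $z$ and the second a good equation in $k$. We move from one to the other and then apply the following lemma.

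\begin{lemma}\label{lemZeros}
Let $1\leq|k_0|<R$ and $\theta\geq0$. Suppose that $g\in C^1(\C)$ vanishes at $0$ and at $k_0$, and that $|\partial_{\bar k}g|\leq2|g|+\theta$ in $R\D$. Then every $c\in\C$ satisfies
$$|c|\leq\max_{|k|=R}\left|\frac{g(k)}k-c\right|+8Re^{8R}\,\theta .$$
\end{lemma}

\begin{proof}[Proof of Theorem \ref{theoComparison}]
We first fix the logarithms, for either conductivity. By Proposition \ref{propoCGOS}, $e^{-kz}a$ is continuous and zero-free on the simply connected space $(\C\cup\{\infty\})\times\C$. It equals $1$ on the connected set $\{z=\infty\}\cup\{k=0\}$, so it has a continuous logarithm $\ell$ which vanishes on that set. Since $|b|<|a|$, the formula
$$\Log\xi:=kz+\ell(z,k)+\log(\xi/a)$$
defines a continuous branch of the logarithm on the closed disk $\Delta(z,k):=\{\xi:|\xi-a|\leq|b|\}$. We have
\begin{equation}\label{eqBranch}
\Log(a+\lambda\bar b)=k\varphi^\lambda ,
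\end{equation}
because both sides are continuous logarithms of the same function of $z$, and their difference tends to $0$ at infinity.

For $|\lambda|=1$ set $\delta^\lambda(z,k):=\Log(a+\lambda b)$. This function is smooth in $k$ and vanishes for $k=0$. By Proposition \ref{propoCGOS}(iv) we have $\partial_{\bar k}(a+\lambda b)=\lambda\tau\,\overline{(a+\lambda b)}$, that is,
\begin{equation}\label{eqDeltaEquation}
\partial_{\bar k}\delta^\lambda=\lambda\tau\,e^{-2i\imag\delta^\lambda}.
\end{equation}
At each point $(z,k)$ there is $|\lambda'|=1$ with $\lambda b=\lambda'\bar b$. Since \eqref{eqDecay} is uniform in the rotation, \eqref{eqBranch} gives
\begin{equation}\label{eqDeltaDecay}
\left|\frac{\delta^\lambda(z,k)}k-z\right|\lesssim\upsilon(1/|k|)\qquad\text{for }|k|\geq1 .
\end{equation}

Now let $z,w,k_0$ be as in the statement. In this paragraph, objects with index $1$ are evaluated at $(z,k_0)$ and those with index $2$ at $(w,k_0)$. By hypothesis $a_1+\bar b_1=a_2+\bar b_2$, and by \eqref{eqBranch} the branches $\Log_1$ and $\Log_2$ agree at this point. Hence they agree on the whole convex set $\Delta_1\cap\Delta_2$. Choose $|\lambda|=1$ such that $\lambda(b_1-b_2)=\bar b_1-\bar b_2$. Then $a_1+\lambda b_1=a_2+\lambda b_2$, and this point lies in $\Delta_1\cap\Delta_2$.

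With this fixed $\lambda$, the function
$$g(k):=\delta_1^\lambda(z,k)-\delta_2^\lambda(w,k)$$
therefore vanishes at $k_0$, as well as at $0$. By \eqref{eqDeltaEquation}, the bound $|\tau_2|\leq1$ and Lemma \ref{lemTau},
$$|\partial_{\bar k}g|\leq2|g|+|\tau_1-\tau_2|\leq2|g|+C\rho\,e^{C|k|}.$$
For $R>|k_0|$, Lemma \ref{lemZeros} with $c=z-w$ and \eqref{eqDeltaDecay} give
$$|z-w|\lesssim\upsilon(1/R)+\rho\,e^{C_0R},$$
with $C_0=C_0(K,p)$. For $1\leq R\leq|k_0|$ the same bound is immediate from \eqref{eqDecay}. We take $R=|\log\rho|/(2C_0)$, which is at least $1$ because $\rho$ is small. Then $\upsilon(1/R)\lesssim\varepsilon$ by \eqref{eqDoubling}, and $\rho\,e^{C_0R}=\rho^{1/2}\lesssim1/|\log\rho|\leq\varepsilon$.
\end{proof}

\subsection{The topological step}
\begin{proof}[Proof of Lemma \ref{lemZeros}]
In $R\D$ write $\partial_{\bar k}g=\sigma g+h$ with $|\sigma|\leq2$ and $|h|\leq\theta$, and extend $\sigma$ and $h$ by zero. The Cauchy transform maps $L^\infty(R\D)$ to bounded continuous functions, with norm at most $2R$. So $\varsigma:=\Cauchy\sigma$ and $S:=\Cauchy(e^{-\varsigma}h)$ satisfy
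$$|\varsigma|\leq4R,\qquad|S|\leq2Re^{4R}\theta .$$
Let $P(k):=S(0)+k\,(S(k_0)-S(0))/k_0$ be the affine function which agrees with $S$ at $0$ and $k_0$. Since $|k_0|\geq1$, we have $|S-P|\leq4R\norm S_{L^\infty}$ for $|k|=R$. The function
$$F:=e^{-\varsigma}g-S+P$$
is continuous, it is holomorphic in $R\D$ by Weyl's lemma, and it vanishes at $0$ and $k_0$. On the circle $|k|=R$,
$$\left|\frac{e^{\varsigma}F}{k}-c\right|\leq\left|\frac gk-c\right|+8Re^{8R}\theta .$$
If the lemma were false, the right-hand side would be less than $|c|$ on the whole circle. Then $e^\varsigma F$ would wind once around the origin, like $ck$. As $e^\varsigma$ has winding number zero, the argument principle would give $F$ exactly one zero in $R\D$, a contradiction.
\end{proof}

\section{Recovering the conductivity}\label{secFinal}
\begin{proof}[Proof of Theorem \ref{theoMain}]
We have to show \eqref{eqGoal}. Set $t:=\varepsilon^{1/3}\leq1$ and $k:=1/t$, and write $\varphi_j=\varphi_j(\cdot,k)$.

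Let $z\in2\D$. Since $\varphi_2$ is onto, $\varphi_1(z)=\varphi_2(w)$ for some $w$. By Theorem \ref{theoComparison}, $w$ lies in the disk $B(z,r)$ with $r=C\varepsilon$, and $r\leq1$ because $\varepsilon$ is small. Morrey's inequality gives
$$|\varphi_1(z)-\varphi_2(z)|^s=|\varphi_2(w)-\varphi_2(z)|^s\lesssim r^{s-2}\int_{B(z,r)}|\nabla\varphi_2|^s .$$
We integrate in $z$ and use Fubini's theorem and \eqref{eqPrincipal}, to get
\begin{equation}\label{eqPhasesClose}
\norm{\varphi_1-\varphi_2}_{L^2(2\D)}\lesssim\norm{\varphi_1-\varphi_2}_{L^s(2\D)}\lesssim\varepsilon=t^3 .
\end{equation}

Next, let $m_j:=\mu_j^t$ and $E_j:=e^{-2i\imag(k\varphi_j)}$, and consider the difference of the main terms in \eqref{eqAsymptotics},
$$D:=\frac{1-m_1E_1}{1-m_1^2}-\frac{1-m_2E_2}{1-m_2^2}.$$
It has compact support in $2\D$. Since $|\nabla m_j|\lesssim t^{-1}$ and $|\nabla E_j|\lesssim t^{-1}|\nabla\varphi_j|$, we have $\norm{\nabla D}_{L^2}\lesssim t^{-1}$ by \eqref{eqPrincipal}. Integrating by parts and using \eqref{eqAsymptotics} and \eqref{eqPhasesClose},
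$$\norm D_{L^2}^2=\int\bar D\,\big(D-\partial(\varphi_1-\varphi_2)\big)-\int(\varphi_1-\varphi_2)\,\partial\bar D\lesssim\upsilon(t)\norm D_{L^2}+t^2 .$$
As $t\leq\upsilon(t)$, it follows that $\norm D_{L^2}\lesssim\upsilon(t)$.

It remains to see that $D$ controls $m_1-m_2$. For $x,y\in[-\kappa,\kappa]$ and $|E|=1$,
$$\frac{1-xE}{1-x^2}-\frac{1-yE}{1-y^2}=(x-y)\,\frac{x+y-(1+xy)E}{(1-x^2)(1-y^2)},$$
and the last numerator has modulus at least $1+xy-|x+y|\geq(1-\kappa)^2$. Taking $x=m_1$, $y=m_2$ and $E=E_1$, we obtain
$$|m_1-m_2|\lesssim|D|+|E_1-E_2|\lesssim|D|+t^{-1}|\varphi_1-\varphi_2| .$$
Thus $\norm{m_1-m_2}_{L^2(2\D)}\lesssim\upsilon(t)+t^2\lesssim\upsilon(t)$. Together with \eqref{eqMollifier}, this gives
$$\norm{\gamma_1-\gamma_2}_{L^2}\lesssim\norm{\mu_1-\mu_2}_{L^2}\leq\norm{m_1-m_2}_{L^2(2\D)}+\sum_{j}\norm{\mu_j-m_j}_{L^2(2\D)}\lesssim\upsilon(t),$$
which is \eqref{eqGoal}.
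\end{proof}

\begin{thebibliography}{AIM09}

\bibitem[Ale88]{Ale88} G. Alessandrini. Stable determination of conductivity by boundary measurements. \emph{Appl. Anal.} 27 (1988), 153--172.

\bibitem[Ale07]{Ale07} G. Alessandrini. Open issues of stability for the inverse conductivity problem. \emph{J. Inverse Ill-Posed Probl.} 15 (2007), 451--460.

\bibitem[AIM09]{AIM} K. Astala, T. Iwaniec and G. Martin. \emph{Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane}. Princeton University Press, 2009.

\bibitem[AP06]{AP} K. Astala and L. P\"aiv\"arinta. Calder\'on's inverse conductivity problem in the plane. \emph{Ann. of Math.} 163 (2006), 265--299.

\bibitem[BFR07]{BFR} T. Barcel\'o, D. Faraco and A. Ruiz. Stability of Calder\'on inverse conductivity problem in the plane. \emph{J. Math. Pures Appl.} 88 (2007), 522--556.

\bibitem[BN55]{BN} L. Bers and L. Nirenberg. On a representation theorem for linear elliptic systems with discontinuous coefficients and its applications. In \emph{Convegno Internazionale sulle Equazioni Lineari alle Derivate Parziali (Trieste, 1954)}, Cremonese, Rome, 1955, 111--140.

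\bibitem[BU97]{BU} R. M. Brown and G. Uhlmann. Uniqueness in the inverse conductivity problem for nonsmooth conductivities in two dimensions. \emph{Comm. Partial Differential Equations} 22 (1997), 1009--1027.

\bibitem[Cal80]{Cal} A. P. Calder\'on. On an inverse boundary value problem. In \emph{Seminar on Numerical Analysis and its Applications to Continuum Physics}, Soc. Brasil. Mat., Rio de Janeiro, 1980, 65--73.

\bibitem[CFR10]{CFR} A. Clop, D. Faraco and A. Ruiz. Stability of Calder\'on's inverse conductivity problem in the plane for discontinuous conductivities. \emph{Inverse Probl. Imaging} 4 (2010), 49--91.

\bibitem[FP17]{FP} D. Faraco and M. Prats. Characterization for stability in planar conductivities. arXiv:1701.06480.

\bibitem[FR13]{FR} D. Faraco and K. M. Rogers. The Sobolev norm of characteristic functions with applications to the Calder\'on inverse problem. \emph{Q. J. Math.} 64 (2013), 133--147.

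\bibitem[Har26]{Har} B. Harrach. The planar Calder\'on problem with local boundary measurements. arXiv:2612.41631.

\bibitem[Man01]{Man} N. Mandache. Exponential instability in an inverse problem for the Schr\"odinger equation. \emph{Inverse Problems} 17 (2001), 1435--1444.

\bibitem[MV20]{MV} R. McOwen and B. K. Veetel. Stability of the inverse problem for Dini continuous conductivities in the plane. arXiv:2003.09321.

\bibitem[Nac96]{Nac} A. I. Nachman. Global uniqueness for a two-dimensional inverse boundary value problem. \emph{Ann. of Math.} 143 (1996), 71--96.

\bibitem[PPU03]{PPU} L. P\"aiv\"arinta, A. Panchenko and G. Uhlmann. Complex geometrical optics solutions for Lipschitz conductivities. \emph{Rev. Mat. Iberoamericana} 19 (2003), 57--72.

\end{thebibliography}
\end{document}
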